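\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{na}[theorem]{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\CH}{\mathrm{CH}}
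\newcommand{\et}{\text{\'et}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Algebraic cobordism of surfaces with $G$-bundles is not topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Lee--Pandharipande and Preygel, double point cobordism of varieties with principal $G$-bundles agrees with the complex bordism of $BG$, integrally for $\mathrm{GL}_r$ and rationally for all reductive groups. We determine the dimensions in which this holds integrally for all finite groups. The comparison map is bijective for points and curves, and in each dimension at least two it can fail to be either injective or surjective. In particular, for every prime $p$ there are a finite $p$-group $G$ and a $G$-cover of an abelian surface which bounds a stably complex free $G$-manifold but is nonzero in algebraic cobordism. It is detected by a secondary characteristic number. This number comes from a Castelnuovo--de Franchis theorem with torsion coefficients, which we prove by $p$-adic Hodge theory.
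\end{abstract}
\maketitle

\section{Introduction}
Over a point, algebraic cobordism has repeatedly turned out to agree with its topological model:
\begin{itemize}
\item Levine and Morel \cite{LM} identified the algebraic cobordism ring of $\CC$ with $\LL=\MU_*$. Levine and Pandharipande \cite{LP1} presented it by smooth projective varieties and double point degenerations.
\item Lee and Pandharipande \cite{LP} added vector bundles, and found a basis consisting of split bundles on products of projective spaces. They proposed their theory as an algebraic model of $\MU_*(B\mathrm{GL}_r)$ and, following Maulik, asked about other structure groups.
\item Preygel \cite{Pr} studied the cobordism groups $\omega_{*,G}$ of smooth projective varieties with principal $G$-bundles for all reductive $G$, connected or not.
\end{itemize}
Taking complex points defines a map $\vartheta_G\colon \omega_{n,G}\to \MU_{2n}(BG)$, about which the following is known.

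\begin{theorem}[Lee--Pandharipande, Preygel]
The map $\vartheta_G$ is an isomorphism if $G$ is $\mathrm{GL}_r$ or a torus. For every reductive $G$, the map $\vartheta_G\otimes\QQ$ is an isomorphism.
\end{theorem}

Preygel also describes $\omega_{*,G}$ after inverting the torsion index, which for a finite group is its order. This leaves the torsion primes. For applications the main issue is injectivity. It says that an invariant which respects double point degenerations depends only on the topological bordism class, and so can be computed on any convenient representatives.

We show that injectivity fails. It fails already for surfaces, and at every prime.

\subsection{Results on cobordism}

\begin{theorem}[Main Theorem]\label{thm:main}\mbox{}
\begin{enumerate}
\item For every finite group $G$, the map $\vartheta_G\colon\omega_{n,G}\to\MU_{2n}(BG)$ is an isomorphism for $n\le 1$.
\item Let $p$ be a prime and $N\ge0$. There is a finite $p$-group $G$ of nilpotency class two such that every abelian surface $A$ carries a $G$-bundle $\sP$ with
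\[ \vartheta_G[A,\sP]=0\in \MU_4(BG)\qquad\text{and}\qquad p^N[A,\sP]\neq 0\in\omega_{2,G}. \]
\item For the group in (ii) and every $n\ge2$, neither the kernel nor the cokernel of $\vartheta_G\colon\omega_{n,G}\to\MU_{2n}(BG)$ is killed by $p^N$.
\end{enumerate}
\end{theorem}

The group and the null-bordism are explicit. For $p\ge11$ and $N=0$, we can take $G$ of exponent $p$ and order $p^{85}$. By (ii), there is a $\QQ/\ZZ$-valued invariant of surfaces with $G$-bundles which respects all double point relations and is not a bordism invariant. It therefore cannot be expressed through characteristic numbers in any complex oriented cohomology theory.

The cokernel has a consequence for $4$-manifolds. Serre showed that every finite group is the fundamental group of a projective surface. By contrast:

\begin{corollary}\label{cor:four}
For every prime $p$ there is a closed connected oriented smooth $4$-manifold $M$, whose fundamental group is a finite $p$-group, such that every map from a smooth projective surface to $M$ has degree divisible by $p$. No connected sum of $M$ with a closed simply connected $4$-manifold is homotopy equivalent to a compact complex surface.
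\end{corollary}

\subsection{A vanishing theorem with torsion coefficients}
Put $\Lambda=\ZZ/p^k$.

\begin{defn}
Two classes $e,e'\in H^1(X,\Lambda)$ form a \emph{pinched pair} if there are $a,b\in H^1(X,\Lambda)$ with
\begin{equation}\label{eq:pinched}
ee'=ab,\qquad ea=eb=e'a=e'b=0\qquad\text{in } H^2(X,\Lambda).
\end{equation}
Here $X$ may be a space, a group or a field. The model is the pullback of a basis of $H^1(T^2)$ along the map from a surface of genus two which pinches off a handle.
\end{defn}

Let $v$ be the $p$-adic valuation with $v(p)=1$, and set
\[ \alpha=\frac{p}{(p-1)^2},\qquad \gamma_m=(m-1)\bigl(\alpha+v(m!)\bigr). \]

\begin{theorem}\label{thm:van}
Let $Y$ be a smooth complex projective variety of dimension $d$, and let $e_1,\dots,e_m\in H^1(Y,\ZZ/p^k)$ be pairwise pinched. If $m\ge d+2$, then the product $e_1\cdots e_m$ has order at most $p^{k/2+\gamma_m}$. In particular it vanishes if $k=1$ and $p>2m$.
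\end{theorem}

With complex coefficients, \eqref{eq:pinched} forces the $(1,0)$-parts of $e$ and $e'$ to be pointwise proportional. This is the situation of the Castelnuovo--de Franchis theorem, and long products vanish by Hodge theory. Our classes need not lift to integral cohomology, so that argument is not available. We use their Hodge--Tate classes in place of holomorphic forms. It is essential that the resulting error term does not depend on $Y$.

We prove Theorem~\ref{thm:van} also for spaces glued from varieties along cylinders (Theorem~\ref{thm:graph}). An algebraic null-cobordism of a surface gives such a space, built from surfaces and threefolds. So a product of five pairwise pinched classes is small on every algebraic null-cobordism. On a topological null-bordism it can be a generator, and this is the source of the kernel.

\subsection{Relation to earlier work}
Totaro \cite{To} compared the Chow ring of $BG$ with $\MU^*(BG)$, building on the examples of Atiyah and Hirzebruch. The obstructions used there come from complex cobordism, so they do not see the kernel or cokernel of $\vartheta_G$. Bloch and Esnault \cite{BE}, and later Farb, Kisin and Wolfson \cite{FKW}, applied $p$-adic Hodge theory to the mod $p$ cohomology of complex varieties under assumptions on the reduction at $p$. We can make no such assumptions, since a cobordism may involve arbitrary threefolds.

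Several ideas are borrowed. Scholze \cite{Sch2} obtained vanishing theorems by combining the primitive comparison theorem with the cohomological dimension of a spectral space. He \cite{He1,He2} developed this method stalk by stalk, together with Hodge--Tate theory for general valued fields. Lemmas~\ref{lem:ax} and~\ref{lem:steinberg} below are standard facts of that theory, and we include their proofs. Relations like \eqref{eq:pinched} go back to Bogomolov's construction of unramified Brauer classes \cite{Bo}. Theorem~\ref{thm:van} may be viewed as a torsion analog of the restrictions on maps from K\"ahler manifolds due to Carlson and Toledo \cite{CT}.

Our examples are finite groups. We make no claim about the classical groups, for which the question of \cite{LP} was first posed, and we do not decide whether $\omega_{2,G}$ is finitely generated.

\subsection{Plan of the paper}
Section~\ref{sec:bg} collects the results that we quote. Section~\ref{sec:local} treats pinched classes over a valued field, and Section~\ref{sec:global} deduces the vanishing theorem. Section~\ref{sec:examples} sets up the secondary obstruction and constructs the examples. Section~\ref{sec:proofs} proves parts (ii) and (iii) of the Main Theorem. Section~\ref{sec:curves} proves part (i), and uses no $p$-adic methods.

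\subsection{Notation}
\begin{itemize}
\item Varieties are over $\CC$, and $G$ is a finite group. By the Riemann existence theorem, algebraic and topological $G$-bundles on a variety are the same.
\item $p$ is a prime, $q=p^k$ and $\Lambda=\ZZ/q$. Cup products are written by juxtaposition.
\item We fix a field isomorphism $\CC\simeq\CC_p$ and a compatible system $\epsilon$ of primitive $p$-power roots of unity. The latter trivializes all Tate twists.
\item For $r\in\QQ$, the symbol $p^r$ denotes an element of $\CC_p$ of valuation $r$.
\item $Y^\ad$ is the adic space over $\CC_p$ attached to a variety $Y$, and $|Y^\ad|$ is its underlying topological space.
\end{itemize}

\section{Background}\label{sec:bg}

\subsection{Double point cobordism}
\begin{defn}
The group $\omega_{n,G}$ is generated by the isomorphism classes $[Y,\sP]$ of connected smooth projective $n$-folds with a $G$-bundle. A disconnected pair stands for the sum of its components. The relations are as follows. Let $\sY$ be a smooth projective $(n+1)$-fold with a $G$-bundle $\sP$ and a flat map to $\PP^1$. Suppose that the fiber $\sY_0$ is smooth, and that $\sY_1=B_1\cup B_2$ is a union of smooth divisors meeting transversely along $D$. Then
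\begin{equation}\label{eq:dp}
[\sY_0,\sP]-[B_1,\sP]-[B_2,\sP]+[\PP(\cO_D\oplus N_{D/B_1}),\sP]=0,
\end{equation}
where all bundles are pulled back from $\sY$.
\end{defn}

\begin{na}\label{na:homology}
Each of the four varieties in \eqref{eq:dp} maps to $\sY$. The signed sum of their fundamental classes is zero in $H_{2n}(\sY,\ZZ)$, because the two fibers are homologous and the last map factors through $D$.
\end{na}

\begin{na}\label{na:bullet}
Write $\omega_*(X)$ for double point cobordism over $X$ without bundles. We use three facts about it.
\begin{itemize}
\item It coincides with algebraic cobordism $\Omega_*(X)$ \cite{LP1}.
\item One has $\omega_*(X)\otimes_\LL\ZZ=\CH_*(X)$ \cite[Thm.~1.2.19]{LM}.
\item The rule $[f\colon Y\to X]\mapsto f_*(c_r(T_Y)\cap[Y])$ is well defined on $\omega_*(X)$. It is an integral combination of Landweber--Novikov operations \cite[Ex.~4.1.25]{LM}.
\end{itemize}
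As in \cite{Pr}, a $G$-bundle $\sP$ on a projective variety $X$ gives an $\LL$-linear map
\[ -\bullet\sP\colon\omega_*(X)\to\omega_{*,G},\qquad [f\colon Y\to X]\mapsto[Y,f^*\sP]. \]
\end{na}

\begin{lemma}\label{lem:LN}
For $r\ge0$ there is a homomorphism $\mathbf{c}_r\colon\omega_{n,G}\to\omega_{n-r,G}$ with $\mathbf{c}_r[Y,\sP]=(c_r(T_Y)\cap[Y])\bullet\sP$.
\end{lemma}
\begin{proof}
The four maps to $\sY$ in \eqref{eq:dp} satisfy the same relation in $\omega_*(\sY)$. Apply the operation of \ref{na:bullet} to this relation, and then apply $-\bullet\sP$.
\end{proof}

\subsection{Results from $p$-adic geometry and Galois cohomology}
An $\cO_{\CC_p}$-module is \emph{almost zero} if it is killed by $p^r$ for all rational $r>0$. An \emph{almost isomorphism} is a map with almost zero kernel and cokernel.

\begin{prop}\label{prop:quoted}
Let $Y$ be a smooth projective variety, and let $F\supset\CC_p$ be a field which is complete for a real valuation extending $v$.
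\begin{enumerate}
\item \textup{(Artin \cite[Exp.~XI]{SGA}, Huber \cite[Thm.~3.7.2]{Hu})} There are natural ring isomorphisms
\[ H^*(Y(\CC),\Lambda)\simeq H^*(Y_\et,\Lambda)\simeq H^*(Y^\ad_\et,\Lambda). \]
\item \textup{(Scholze \cite[Thm.~1.3]{Sch1})} The map $H^*(Y^\ad_\et,\ZZ/p)\otimes\cO_{\CC_p}\to H^*(Y^\ad_\et,\cO^+/p)$ is an almost isomorphism.
\item \textup{(Scheiderer \cite{Sche})} The space $|Y^\ad|$, being spectral of Krull dimension $\dim Y$, has cohomological dimension at most $\dim Y$.
\item \textup{(Ax \cite{Ax})} If $b\in\overline F$ and $v(gb-b)\ge0$ for all $g\in\Gal(\overline F/F)$, then $v(b-b_0)\ge-\alpha$ for some $b_0\in F$.
\item \textup{(Merkurjev--Suslin \cite{MS})} The cup product of Kummer classes induces an isomorphism $K_2^M(F)/q\simeq H^2(F,\Lambda)$.
\end{enumerate}
\end{prop}

\subsection{Graphs of varieties}
\begin{defn}
A \emph{graph of varieties of dimension $\le d$}, written $Y_\bullet$, consists of finitely many smooth projective varieties $Y_i$ and finitely many morphisms $f\colon Y_{s(f)}\to Y_{t(f)}$, called arrows. Each $Y_i$ is designated either a \emph{source}, of dimension $\le d-1$, or a \emph{target}, of dimension $\le d$. Each arrow goes from a source to a target.

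The \emph{realization} $\|Y_\bullet\|$ is obtained from $\coprod Y_i(\CC)$ by attaching a cylinder $Y_{s(f)}(\CC)\times[0,1]$ for each arrow $f$. One end is attached by the identity and the other by $f$.
\end{defn}

\begin{na}\label{na:topos}
We use the usual topos of a diagram \cite[Exp.~V$^{\mathrm{bis}}$]{SGA}, for each of the topologies in Proposition~\ref{prop:quoted}. A sheaf $\sF$ on $Y_\bullet$ is a family of sheaves $\sF_i$ on the $Y_i$, together with maps $f^{-1}\sF_{t(f)}\to\sF_{s(f)}$. Stalks, tensor products, and derived direct images from one topology to another are computed on each $Y_i$ separately. There is a long exact sequence
\begin{equation}\label{eq:MV}
\cdots\to H^j(Y_\bullet,\sF)\to\prod_i H^j(Y_i,\sF_i)\to\prod_f H^j(Y_{s(f)},\sF_{s(f)})\to H^{j+1}(Y_\bullet,\sF)\to\cdots.
\end{equation}
In the classical topology, $H^*(Y_\bullet,\Lambda)$ is the cohomology ring of the homotopy colimit $\|Y_\bullet\|$.

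Combining \eqref{eq:MV} and the five lemma with Proposition~\ref{prop:quoted}(i)--(iii) gives the following, for $Y_\bullet$ of dimension $\le d$.
\begin{enumerate}
\item $H^*(\|Y_\bullet\|,\Lambda)\simeq H^*(Y^\ad_{\bullet,\et},\Lambda)$ as rings.
\item $H^*(Y^\ad_{\bullet,\et},\Lambda)\otimes_{\ZZ_p}\cO_{\CC_p}\to H^*(Y^\ad_{\bullet,\et},\cO^+/q)$ is an almost isomorphism. Here one also inducts on $k$, using that $\cO^+$ has no $p$-torsion.
\item The topos $|Y^\ad_\bullet|$ has cohomological dimension at most $d$. This is the reason for requiring sources to have dimension $\le d-1$.
\end{enumerate}
\end{na}

\section{Pinched classes over a valued field}\label{sec:local}

\subsection{Kummer classes}
Let $F$ be as in Proposition~\ref{prop:quoted}, with valuation ring $\cO_F$ and absolute Galois group $\Gamma$. Let $R$ be the valuation ring of the completion of $\overline F$. Put
\[ H=H^1_{\mathrm{cont}}(\Gamma,R),\qquad V=H[1/p]=H^1_{\mathrm{cont}}(\Gamma,R[1/p]). \]
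Thus $H$ is an $\cO_F$-module and $V$ is an $F$-vector space.

For $f\in F^\times$, choose a compatible system $f^\flat$ of $p$-power roots of $f$. Define $\kappa_f\colon\Gamma\to\ZZ_p$ by $g(f^\flat)=\epsilon^{\kappa_f(g)}f^\flat$. We also write $\kappa_f$ for its class in $H$, and $\eta(f)$ for its class in $V$.

\begin{lemma}\label{lem:ax}
The kernel of $H\to V$ is killed by $p^\alpha$.
\end{lemma}
\begin{proof}
A class in the kernel is represented by an $R$-valued cocycle $g\mapsto gb-b$ with $b\in R[1/p]$. After changing $b$ by an element of $R$, we may assume $b\in\overline F$. Take $b_0$ as in Proposition~\ref{prop:quoted}(iv). Then $p^\alpha$ times the cocycle is the coboundary of $p^\alpha(b-b_0)\in R$.
\end{proof}

\begin{lemma}\label{lem:steinberg}
The rule $\{f,f'\}\mapsto\eta(f)\wedge\eta(f')$ defines a homomorphism $K_2^M(F)\to\bigwedge^2_FV$.
\end{lemma}
\begin{proof}
Let $\mathbf B=B^+_{\mathrm{dR}}/\mathrm{Fil}^2$ be Fontaine's ring \cite{Fo} for the field $R[1/p]$. It has a $\Gamma$-equivariant surjection $\theta\colon\mathbf B\to R[1/p]$. The kernel has square zero and is free of rank one over $R[1/p]$ on $\tau=[\epsilon]-1$. The element $\tau$ is fixed by $\Gamma$. The Teichm\"uller lifts satisfy $\theta[f^\flat]=f$ and
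\[ g[f^\flat]=[f^\flat]\,(1+\kappa_f(g)\tau). \]
For $f\ne0,1$, write $[f^\flat]+[(1-f)^\flat]-1=b\tau$ with $b\in R[1/p]$. Applying $g-1$ gives
\[ f\kappa_f(g)+(1-f)\kappa_{1-f}(g)=gb-b. \]
Hence $f\eta(f)+(1-f)\eta(1-f)=0$, and so $\eta(f)\wedge\eta(1-f)=0$. Since $\eta\colon F^\times\to V$ is a homomorphism, the lemma follows.
\end{proof}

\subsection{Proportionality}
\begin{lemma}\label{lem:linalg}
Let $L$ be a finite free $\cO_F$-module and let $\eta_1,\dots,\eta_m\in L$. Suppose that for all $i\ne j$ there are $a,b\in L$ such that
\[ \eta_i\wedge\eta_j\equiv a\wedge b,\qquad \eta_i\wedge a\equiv\eta_i\wedge b\equiv\eta_j\wedge a\equiv\eta_j\wedge b\equiv0 \pmod{q\textstyle\bigwedge^2L}. \]
Then there are an index $i$ and elements $\lambda_j\in\cO_F$ with $\eta_j-\lambda_j\eta_i\in p^{k/2}L$ for all $j$.
\end{lemma}
\begin{proof}
For an element $y$ of a finite free module, let $v(y)$ be the least valuation of a coordinate. Choose $i$ so that $r=v(\eta_i)$ is minimal. If $r\ge k/2$, take all $\lambda_j=0$.

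Otherwise write $L=\cO_F\ell\oplus L'$ with $\eta_i\in\cO_F\ell$, and fix $j\ne i$. By minimality of $r$ we have $\eta_j=\lambda_j\eta_i+\eta'$, with $\lambda_j\in\cO_F$, $\eta'\in L'$ and $t=v(\eta')\ge r$. We must show that $t\ge k/2$. Suppose that $t<k/2$.

Let $y$ be $a$ or $b$, and write $y=y_0\ell+y'$ with $y'\in L'$. From $\eta_i\wedge y\equiv0$ we get $v(y')\ge k-r$. We also have $\eta'\wedge y\equiv0$, and its component in $\ell\wedge L'$ gives $v(y_0)\ge k-t$. So $v(y)>k/2$, and therefore $a\wedge b\equiv0$. But $v(\eta_i\wedge\eta_j)=r+t<k$, a contradiction.
\end{proof}

\begin{prop}\label{prop:local}
Put $s=k/2+\alpha$ and assume $s\le k$, so that $R/p^s$ is a $\Lambda$-algebra. Let $e_1,\dots,e_m\in H^1(F,\Lambda)$ be pairwise pinched. Then there are an index $i$ and elements $\lambda_j\in\cO_F$ such that
\[ p^\alpha e_j=\lambda_j\,p^\alpha e_i\quad\text{in } H^1(\Gamma,R/p^s)\qquad\text{for all }j. \]
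\end{prop}
\begin{proof}
By Kummer theory, $e_j$ is the reduction of $\kappa_{f_j}$ for some $f_j\in F^\times$. Represent the auxiliary classes $a,b$ of each pair in the same way. By Proposition~\ref{prop:quoted}(v), each relation in \eqref{eq:pinched} says that a symbol, or a difference of two symbols, equals $q$ times a finite sum of symbols in $K_2^M(F)$.

Let $L\subset V$ be the $\cO_F$-span of the $\eta(f)$, where $f$ runs over the $f_j$ and the finitely many entries of all these symbols. It is finitely generated and torsion-free, hence free, and $\bigwedge^2L$ embeds in $\bigwedge^2_FV$. By Lemma~\ref{lem:steinberg}, the elements $\eta_j=\eta(f_j)$ satisfy the hypothesis of Lemma~\ref{lem:linalg}.

Take $i$ and $\lambda_j$ from that lemma. Since $L$ lies in the image of $H$, we get
\[ \kappa_{f_j}-\lambda_j\kappa_{f_i}\in p^{k/2}H+\ker(H\to V). \]
By Lemma~\ref{lem:ax}, $p^\alpha(\kappa_{f_j}-\lambda_j\kappa_{f_i})$ lies in $p^sH$. It therefore maps to zero in $H^1(\Gamma,R/p^s)$.
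\end{proof}

\section{The vanishing theorem}\label{sec:global}

\subsection{From stalks to products}
The factors $\lambda_j$ of Proposition~\ref{prop:local} need not patch together from point to point. The next lemma shows that this does not matter.

\begin{lemma}\label{lem:formal}
Let $(\cT,\cA)$ be a commutatively ringed topos with enough points and of cohomological dimension at most $d$. Let $K\in D^{\ge0}(\cA)$ be a commutative monoid for $\otimes^L_\cA$, and let $y_1,\dots,y_m\in H^1(\cT,K)$. Suppose that for all $x$ in a conservative family of points, the images of the $y_j$ in $\cH^1(K)_x$ generate a cyclic $\cA_x$-module. If $m\ge d+2$, then
\[ (m!)^{m-1}\,y_1\cdots y_m=0\quad\text{in } H^m(\cT,K). \]
\end{lemma}
\begin{proof}
Let $\cL\subset\cH^1(K)$ be the submodule generated by the $y_j$. Define $K'$ by the distinguished triangle
\[ K'\to\tau_{\le1}K\to(\cH^1(K)/\cL)[-1]. \]
Then $K'\in D^{\le1}$ and $\cH^1(K')=\cL$. Since $H^1(\cT,\tau_{\le1}K)=H^1(\cT,K)$, each $y_j$ lifts to a class $y_j'\in H^1(\cT,K')$.

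Let $E\in D^{\le m}$ be the $m$-th derived tensor power of $K'$. Let $\mathbf s\colon E\to E$ be the sum of the $m!$ permutations of the factors. Multiplication gives a map $\mu\colon E\to K$, and commutativity gives $\mu\mathbf s=m!\,\mu$.

We claim that $\mathbf s$ is zero on $\cH^j(E)$ for $j\ge2$. This can be checked at a point $x$. Since $\cL_x$ is cyclic, $K'_x$ is quasi-isomorphic to a complex of free $\cA_x$-modules in degrees $\le1$ whose term of degree one has a single basis element $\ell$. A tensor product of $m$ basis elements of total degree $\ge2$ contains $\ell$ in at least two places. As $\ell$ has odd degree, the transposition of these places multiplies the tensor by $-1$. Summing over the left cosets of the subgroup generated by this transposition shows that $\mathbf s$ kills the tensor. This proves the claim.

The complex $\tau_{\ge2}E$ has cohomology in at most $m-1$ consecutive degrees. By the claim, $\mathbf s^{m-1}$ is therefore zero on $\tau_{\ge2}E$. So $\mathbf s^{m-1}(y_1'\otimes\dots\otimes y_m')$ comes from $H^m(\cT,\tau_{\le1}E)$. Its image under $\mu$ is $(m!)^{m-1}y_1\cdots y_m$, which thus comes from $H^m(\cT,\tau_{\le1}K)$. This group vanishes because $m>d+1$.
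\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}
We prove the following more general statement.

\begin{theorem}\label{thm:graph}
Let $Y_\bullet$ be a graph of varieties of dimension $\le d$, and let $m\ge d+2$. Let $e_1,\dots,e_m\in H^1(\|Y_\bullet\|,\Lambda)$ be classes whose restrictions to each $Y_i$ are pairwise pinched. Then $u=e_1\cdots e_m$ has order at most $p^{k/2+\gamma_m}$ in $H^m(\|Y_\bullet\|,\Lambda)$.
\end{theorem}
\begin{proof}
Put $s=k/2+\alpha$. If $s>k$, the asserted bound exceeds $q$ and there is nothing to prove. So assume $s\le k$. By \ref{na:topos}(i) we may regard the $e_j$ as classes on $Y^\ad_{\bullet,\et}$. Let $\nu\colon Y^\ad_{\bullet,\et}\to|Y^\ad_\bullet|$ be the projection, and put
\[ \cT=|Y^\ad_\bullet|,\qquad \cA=\cO^+/p^s,\qquad K=R\nu_*(\cO^+/p^s). \]
Cup product makes $K$ a commutative monoid. Fix a rational $\delta>0$, and let $y_j=p^{\delta}p^{\alpha}e_j\in H^1(\cT,K)$.

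We check the stalk condition of Lemma~\ref{lem:formal}. Let $x$ be a point of some $|Y_i^\ad|$, of any rank. Let $F$ be its completed residue field and $F^+\subset\cO_F$ its valuation ring. Then $\cA_x=F^+/p^s$. The space $\Spa(F,F^+)$ is the limit of the affinoid neighborhoods of $x$ in the sense of \cite[\S2.4]{Hu}, so
\[ \cH^1(K)_x=H^1(\Spa(F,F^+)_\et,\cO^+/p^s). \]
Keep the notation of Section~\ref{sec:local}, and let $\overline F^+$ be the integral closure of $F^+$ in $\overline F$. It contains every element of $\overline F$ of positive valuation. Since $R/p^s=\cO_{\overline F}/p^s$, we obtain $F^+$-linear maps
\[ H^1(\Gamma,R/p^s)\xrightarrow{\ p^\delta\ }H^1(\Gamma,\overline F^+/p^s)\longrightarrow\cH^1(K)_x. \]
The second is the Hochschild--Serre edge map for the finite Galois covers of $\Spa(F,F^+)$. The composite sends $p^\alpha e_j$ to the germ of $y_j$.

The pullbacks of the $e_j$ along $\Spec F\to Y_i$ are pairwise pinched, so Proposition~\ref{prop:local} applies. The elements $\lambda_j$ that it provides generate a cyclic $F^+$-submodule of $\cO_F$, because $F^+$ is a valuation ring. Hence the classes $p^\alpha e_j$ generate a cyclic $F^+$-module, and so do the germs of the $y_j$.

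Lemma~\ref{lem:formal} and \ref{na:topos}(iii) now show that $(m!)^{m-1}p^{m(\alpha+\delta)}$ kills the image of $u$ in $H^m(Y^\ad_{\bullet,\et},\cO^+/p^s)$. Apply the map $p^{k-s}\colon\cO^+/p^s\to\cO^+/q$, and then \ref{na:topos}(ii). Since $\delta$ is arbitrary, the element
\[ u\otimes1\in H^m(\|Y_\bullet\|,\Lambda)\otimes_{\ZZ_p}\cO_{\CC_p} \]
is killed by everything of valuation greater than
\[ (m-1)v(m!)+m\alpha+k-s=k/2+\gamma_m. \]
If $u$ has order $p^j$, then the annihilator of $u\otimes1$ is $p^j\cO_{\CC_p}$, by flatness. Therefore $j\le k/2+\gamma_m$.
\end{proof}

Theorem~\ref{thm:van} is the case of one target and no sources. For its last sentence, note that $p>2m$ gives $\gamma_m=(m-1)p/(p-1)^2<1/2$.

\begin{remark}
The proof uses \eqref{eq:pinched} only over fields, so it suffices that these relations hold modulo divisor classes. For example, let $p\ge11$ and let $e_1,\dots,e_4$ be mod $p$ classes on a smooth complex projective surface. If all the products $e_ie_j$ vanish in the Brauer group, then $e_1e_2e_3e_4=0$. This is false in characteristic $\ell\ne0,p$, as a basis of $H^1$ of a supersingular abelian surface shows.
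\end{remark}

\section{The obstruction and the examples}\label{sec:examples}

\subsection{A secondary characteristic number}
\begin{prop}\label{prop:obstruction}
Let $e_1,\dots,e_5\in H^1(G,\Lambda)$ be pairwise pinched, with $e_1\cdots e_5=0$ in $H^5(G,\Lambda)$. Let $(S,\sP)$ be a connected smooth projective surface with a $G$-bundle, which is the boundary of a compact connected oriented $5$-manifold $W$ with a $G$-bundle. Suppose that the $e_j$ vanish on $S$, so that they lift uniquely to $H^1(W,S;\Lambda)$. Put
\[ \sigma=\langle e_1\cdots e_5,[W,S]\rangle\in\Lambda. \]
If $t$ is an integer with $t[S,\sP]=0$ in $\omega_{2,G}$, then $t\sigma$ has order at most $p^{k/2+\gamma_5}$.
\end{prop}
\begin{proof}
In the free abelian group on isomorphism classes of connected pairs, $t[S,\sP]$ is an integral combination of finitely many expressions \eqref{eq:dp}. We turn this identity into a graph of varieties $Y_\bullet$ of dimension $\le3$.
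\begin{itemize}
\item The targets are the threefolds $\sY$ of these relations.
\item The sources are representatives of the isomorphism classes of connected pairs which occur, including $(S,\sP)$.
\item Each connected component of each term of each relation gives one arrow. Identify the component and its bundle with the chosen representative, and take the resulting map to $\sY$.
\end{itemize}
The bundles glue to a $G$-bundle on $X=\|Y_\bullet\|$. Send each source to its fundamental class in $H_4(X,\ZZ)$. By \ref{na:homology}, each of our relations goes to zero. Hence $t[S]=0$ in $H_4(X,\ZZ)$.

Let $CS$ be the cone on $S$, and let $Z$ be the union of $X$, $W$ and $CS$ along $S$. The space $X\cup W$ carries a $G$-bundle, and hence classes $e_j$. These vanish on $S$, so they extend to $Z$. Let $u=e_1\cdots e_5\in H^5(Z,\Lambda)$.

Choose a fundamental cycle $z$ of $S$. Choose $5$-chains $w_1$ in $X$, $w_2$ in $W$ and $w_3$ in $CS$, where $w_2$ represents $[W,S]$, such that
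\[ \partial w_1=tz,\qquad \partial w_2=\partial w_3=z. \]
We evaluate $u$ on the identity of cycles
\[ w_1-tw_3=(w_1-tw_2)+t(w_2-w_3). \]
The value on $w_1-tw_2$ is zero, because on $X\cup W$ the class $u$ is pulled back from $BG$, where it vanishes. The value on $w_2-w_3$ is $\sigma$. So $u(w_1-tw_3)=t\sigma$.

The cycle $w_1-tw_3$ lies in $X\cup CS$. This space is the realization of the graph obtained from $Y_\bullet$ by adding one target, a point, and one arrow from $S$ to it. The $e_j$ are pairwise pinched on every variety of this graph. Theorem~\ref{thm:graph} with $d=3$ and $m=5$ finishes the proof.
\end{proof}

\subsection{The $5$-manifold}
We now look for an example with $\sigma=\pm1$. Call a map from a manifold with boundary to a pointed space \emph{based} if it sends a neighborhood of the boundary to the base point. By a \emph{pinch map} we mean a smooth pointed map $g\colon\Sigma\to\Sigma'$ of closed connected oriented $2$-manifolds which is an orientation-preserving diffeomorphism over a neighborhood of the base point.

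\begin{lemma}\label{lem:pullback}
Let $W$ be a compact connected stably complex manifold with nonempty connected boundary. Let $g\colon\Sigma\to\Sigma'$ be a pinch map and $f\colon W\to\Sigma'$ a based map. Then there are a compact connected stably complex manifold $W'$, a map $\pi\colon(W',\partial W')\to(W,\partial W)$ and a based map $h\colon W'\to\Sigma$ such that:
\begin{enumerate}
\item $\pi$ is an isomorphism of stably complex manifolds over a neighborhood of $\partial W$, and so has degree one;
\item $gh$ is homotopic to $f\pi$ relative to $\partial W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $\partial W$ the map $f$ is already smooth and transverse to $g$. Make it so everywhere by a homotopy supported away from $\partial W$. Let $W'$ be the component of $W\times_{\Sigma'}\Sigma$ containing the boundary, and let $\pi,h$ be the projections. Then
\[ TW'\oplus(gh)^*T\Sigma'\simeq\pi^*TW\oplus h^*T\Sigma. \]
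Give $T\Sigma$ and $T\Sigma'$ complex structures for which $dg$ is complex linear at the base point. The displayed isomorphism then gives $W'$ a stably complex structure. Near the boundary the two extra summands are constant and are identified by $dg$, which proves (i).
\end{proof}

\begin{constr}\label{constr:W}
We use the same letter for a map to $S^1$, its cohomology class, and their pullbacks. A based map gives a class relative to the boundary. Let $D\subset T^2$ be an open disk, and put
\[ W_0=(T^2\setminus D)\times T^3,\qquad \partial W_0=T^4. \]
Give $W_0$ the stably complex structure coming from a complex structure on $T^2$ and the invariant framing of $T^3$. Let $x_1,x_2,x_3$ be the coordinates of $T^3$. Let $y_0,e_5$ be the coordinates of $T^2$, deformed so that they equal the base point near the closure of $D$. Then $y_0e_5x_1x_2x_3$ generates $H^5(W_0,\partial W_0;\ZZ)$, while
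\begin{equation}\label{eq:rel0}
y_0e_5=0\quad\text{in the absolute group } H^2(W_0,\ZZ).
\end{equation}

For $i=1,2,3$ in turn, apply Lemma~\ref{lem:pullback} to the based map
\[ y_{i-1}\wedge x_i\colon W_{i-1}\to S^1\wedge S^1=S^2 \]
and a pinch map $T^2\to S^2$. We obtain a manifold $W_i$ and a based map $(y_i,e_i)\colon W_i\to T^2$ with
\begin{equation}\label{eq:chain}
y_ie_i=y_{i-1}x_i\quad\text{in } H^2(W_i,\partial W_i;\ZZ).
\end{equation}
Set $e_4=y_3$.

Finally, for each of the ten pairs $1\le i<j\le5$ in turn, apply Lemma~\ref{lem:pullback} to the based map $(e_i,e_j)$ to $T^2$ and the pinch map which collapses one handle of a surface of genus two. The collapsed handle provides classes $a_{ij},b_{ij}$ with
\begin{equation}\label{eq:gadget}
e_ie_j=a_{ij}b_{ij},\qquad e_ia_{ij}=e_ib_{ij}=e_ja_{ij}=e_jb_{ij}=0.
\end{equation}

Call the resulting manifold $W$. Its boundary is still $T^4$, and $e_1,\dots,e_5$ are based. Substituting \eqref{eq:chain} for $i=3,2,1$ gives
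\begin{equation}\label{eq:product}
e_1e_2e_3e_4e_5=\pm y_2x_3e_2e_1e_5=\pm y_1x_2x_3e_1e_5=\pm y_0e_5x_1x_2x_3 .
\end{equation}
Since $W\to W_0$ has degree one, $\langle e_1\cdots e_5,[W,\partial W]\rangle=\pm1$.
\end{constr}

\subsection{The group}
\begin{constr}\label{constr:G}
We have named $31$ classes in $H^1(W)$:
\[ x_1,x_2,x_3,\qquad y_0,y_1,y_2,\qquad e_1,\dots,e_5,\qquad a_{ij},b_{ij}. \]
They satisfy the $54$ quadratic relations \eqref{eq:rel0}, \eqref{eq:chain} and \eqref{eq:gadget} in $H^2(W)$. Use the same $31$ letters for the coordinates on $\Lambda^{31}$. The product of two coordinates $\chi,\chi'$ is represented by the bilinear cocycle $(w,w')\mapsto\chi(w)\chi'(w')$. In this way the relations define a bilinear map $\Phi\colon\Lambda^{31}\times\Lambda^{31}\to\Lambda^{54}$. Put
\[ G=\Lambda^{31}\times\Lambda^{54},\qquad (w,z)\cdot(w',z')=(w+w',\,z+z'+\Phi(w,w')). \]
This group has class two and order $q^{85}$. For odd $p$ its exponent is $q$.

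The classes of this central extension of $\Lambda^{31}$ are exactly the $54$ relations. This has two consequences.
\begin{enumerate}
\item The relations hold in $H^2(G,\Lambda)$. So $e_1,\dots,e_5\in H^1(G,\Lambda)$ are pairwise pinched. Their product is zero, by the computation \eqref{eq:product} and the relation \eqref{eq:rel0}.
\item The map $W\to B\Lambda^{31}$ given by our classes lifts to $BG$. We fix a lift, that is, a $G$-bundle on $W$.
\end{enumerate}
\end{constr}

\section{Dimension at least two}\label{sec:proofs}
Put $\varepsilon=1$ if $p=2$ and $\varepsilon=0$ otherwise. Choose $k$ with
\begin{equation}\label{eq:k}
k/2>N+\varepsilon+\gamma_5,
\end{equation}
and let $W$ and $G$ be as in Constructions~\ref{constr:W} and~\ref{constr:G}. If $p\ge11$ and $N=0$, then $\gamma_5\le 0.44$ and $k=1$ is allowed. We use \eqref{eq:k} in the following form: an integer whose class in $\Lambda$ has order at most $p^{k/2+\gamma_5}$ has valuation greater than $N+\varepsilon$.

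\subsection{Proof of Theorem~\ref{thm:main}(ii)}
\begin{proof}
Since $SO/U$ is connected and simply connected, a stably complex structure on a circle is determined by its orientation. So the stably complex structure on $\partial W=T^4$ is the one given by an invariant framing. Choose an orientation-preserving isomorphism of Lie groups $A(\CC)\simeq\partial W$. The complex structure of $A$ is translation invariant, so this is an isomorphism of stably complex manifolds.

Let $\sP$ be the restriction to $A$ of the $G$-bundle on $W$. Then $W$ is a null-bordism, and $\vartheta_G[A,\sP]=0$. On the other hand, Proposition~\ref{prop:obstruction} applies with $\sigma=\pm1$. It shows that
\begin{equation}\label{eq:order}
t[A,\sP]=0\ \text{ in }\omega_{2,G}\quad\Longrightarrow\quad v(t)>N+\varepsilon.
\end{equation}
In particular $p^N[A,\sP]\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}\label{ss:iii}
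\begin{proof}
Choose a smooth projective variety $Q$ of dimension $n-2$ whose Euler characteristic satisfies $v(\chi(Q))\le\varepsilon$. For odd $p$ take $(\PP^1)^{n-2}$. For $p=2$ take a product of copies of $\PP^2$ and at most one $\PP^1$.

The class $\xi=[A\times Q,\sP]$ lies in the kernel of $\vartheta_G$, since $W\times Q$ is a null-bordism. As $T_A$ is trivial, the operation of Lemma~\ref{lem:LN} gives $\mathbf c_{n-2}(\xi)=\chi(Q)[A,\sP]$. By \eqref{eq:order}, $p^N\xi\ne0$.

For the cokernel, consider the characteristic number
\[ \phi\colon\MU_{2n}(BG)\to\Lambda,\qquad \phi[Y\to BG]=\langle e_1e_2e_3e_4\,c_{n-2}(T_Y),[Y]\rangle. \]
Suppose that $Y$ is a smooth projective variety. Then $c_{n-2}(T_Y)\cap[Y]$ is the class of an algebraic $2$-cycle. By resolution of singularities, it is an integral combination of images of smooth projective surfaces. Apply Theorem~\ref{thm:van} to these surfaces with $m=4$. Since $\gamma_4\le\gamma_5$, we find that $\phi$ maps the image of $\vartheta_G$ into $p^{N+\varepsilon+1}\Lambda$.

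Now take $e_5\colon W\to S^1$ smooth, and let $M_0$ be the preimage of a regular value other than the base point. It is a closed stably complex $4$-manifold with a $G$-bundle, and
\[ \langle e_1e_2e_3e_4,[M_0]\rangle=\pm\langle e_1\cdots e_5,[W,\partial W]\rangle=\pm1. \]
Hence $\phi(p^N[M_0\times Q])=\pm p^N\chi(Q)$. This does not lie in $p^{N+\varepsilon+1}\Lambda$, because $k>N+\varepsilon$. So $p^N[M_0\times Q]$ is not in the image of $\vartheta_G$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:four}}
\begin{proof}
Take $N=0$ and let $M_0\to BG$ be as in \S\ref{ss:iii}. By finitely many oriented $0$- and $1$-surgeries over $BG$, we obtain a connected manifold $M$ with $\pi_1M\simeq G$ and the same class in $H_4(G,\ZZ)$. Let $f\colon S\to M$ be a map from a smooth projective surface. Then
\[ \langle f^*(e_1e_2e_3e_4),[S]\rangle=\pm\deg f\quad\text{in }\Lambda, \]
so $p$ divides $\deg f$ by Theorem~\ref{thm:van} and \eqref{eq:k}.

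Suppose that a compact complex surface is homotopy equivalent to $M\#M'$ with $M'$ simply connected. It has $b_1=0$, so it is diffeomorphic to a projective surface by Kodaira \cite{Ko}. It also maps to $M$ with degree $\pm1$, which is impossible.
\end{proof}

\section{Curves}\label{sec:curves}
It remains to prove Theorem~\ref{thm:main}(i). In this section $G$ is any finite group.

\subsection{Topological invariance}
\begin{na}\label{na:curves}
In dimension zero, $\vartheta_G$ is the identity of $\ZZ$. In dimension one, the trivial bundles split off a summand $\LL_1=\MU_2$ from both sides. Write $\widetilde\omega=\omega_{1,G}/\LL_1$. We must show that the induced map
\[ \widetilde\omega\to\MU_2(BG)/\MU_2=H_2(G,\ZZ) \]
is bijective. It is surjective, since every class in $H_2$ is carried by a closed oriented $2$-manifold, and such a manifold underlies a projective curve.

By \ref{na:bullet}, a $G$-bundle on a smooth projective variety $T$ gives a map $\CH_1(T)\to\widetilde\omega$. For a curve $C$ with a bundle $\sP$, the covering $\sP\to C$ has degree $|G|$ and trivializes $\sP$. Hence $|G|$ kills $\widetilde\omega$. Algebraically trivial cycles form a divisible group, so the map $\CH_1(T)\to\widetilde\omega$ factors through algebraic equivalence.
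\end{na}

\begin{lemma}\label{lem:diffeo}
Let $(C,\sP)$ and $(C',\sP')$ be connected curves of genus $g\ge3$ with $G$-bundles. If they are related by an orientation-preserving diffeomorphism, then they have the same class in $\widetilde\omega$.
\end{lemma}
\begin{proof}
Mark the two curves so that they have the same monodromy $\rho$. Choose a torsion-free subgroup of finite index in the mapping class group which fixes the conjugacy class of $\rho$. The corresponding quotient $\mathcal M$ of Teichm\"uller space is a smooth quasi-projective variety. It is finite over $M_g$ and carries a universal curve.

The normalization of the Satake compactification of $M_g$ in $\mathcal M$ is projective, with boundary of codimension at least two. So the points given by $C$ and $C'$ lie on an irreducible complete curve in $\mathcal M$. Let $T\to B$ be the family over its normalization.

After a finite base change the family has a section, so that $\pi_1T=\pi_1C\rtimes\pi_1B$. After a further finite \'etale base change, $\pi_1B$ fixes $\rho$. Then $\rho$ extends to $\pi_1T$. This gives a $G$-bundle on $T$ for which $(C,\sP)$ and $(C',\sP')$ are both fibers. Now apply \ref{na:curves}.
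\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
We use the following theorem of Livingston \cite{Li} and Dunfield--Thurston \cite[\S6]{DT}. If $g$ is large in terms of $G$, then two connected $G$-bundles on closed oriented $2$-manifolds of genus $g$ with the same class in $H_2(G,\ZZ)$ are related by an orientation-preserving diffeomorphism.

\begin{proof}
Let $\xi\in\widetilde\omega$ map to zero in $H_2(G,\ZZ)$. We first move $\xi$ onto a surface. Let $(C,\sP)$ be the disjoint union of the curves in an expression for $\xi$. Embed $\sP$ equivariantly in the projective space $\PP(U)$ of a representation $U$. By adding regular representations, we may assume that the non-free locus has codimension at least three.

Let $T\subset\PP(U)/G$ be a general complete intersection surface of high degree containing $C$. It misses the image of the non-free locus. It is smooth, by the Bertini theorem of \cite{AK} for sections containing a smooth curve. Its preimage in $\PP(U)$ is a complete intersection, hence connected. So $T$ carries a connected $G$-bundle, and $\xi$ is the image of a divisor $\Delta$ on $T$.

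Blow up a point of $T$. The exceptional curve $E$ has class zero in $\widetilde\omega$, and there is an ample divisor $L$ with $L\cdot E=1$. Replacing $\Delta$ by $\Delta-(\Delta\cdot L)E$, we may assume that $\Delta\cdot L=0$. The arithmetic genera of $rL+\Delta$ and $rL$ then differ by an integer $j$ which does not depend on $r$.

Blow up $|j|$ further points, and subtract twice each new exceptional curve from the class of larger genus. This makes the genera equal and changes neither image in $\widetilde\omega$. For large $r$, the modified class is very ample on the new blowup, and the other class is very ample on $T$.

Smooth members of these two linear systems are connected curves of the same large genus. Their $G$-bundles are connected by the Lefschetz theorem. Their difference in $\widetilde\omega$ is $\xi$, so they have the same class in $H_2(G,\ZZ)$. The theorem quoted above and Lemma~\ref{lem:diffeo} give $\xi=0$.
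\end{proof}

\end{document}
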